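# Degrees of Freedom of Interfering Cells with Local Channel Knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interference alignment is usually designed from global channel knowledge, whereas a transmitter can easily learn only its own outgoing channels. This paper studies what such local knowledge can achieve in an uplink with $K$ cells, $M$-antenna base stations and $L$-antenna users at signal-to-noise ratio $P$. We first determine the optimal user scaling law of opportunistic interference alignment. With about $P^\beta$ users per cell, and base stations that are not told the channels of other cells, the interference-free $KM$ degrees of freedom (DoF) are achievable if and only if $\beta\ge (K-1)M-L$. The best earlier scheme needs $P$ times as many users. Under fast fading the sum DoF equals $\min\{KM,\,M+L+\beta\}$ for all $\beta\ge M\lceil L/M\rceil-L$. A threshold rule attains these limits by selecting users whose interference is close to a lattice. We then fix the number of users and give the receivers global knowledge. Under fast fading, no code achieves more than $(M+L)\lceil\log_2K\rceil\ln K$ DoF for $K\ge3$. Thus, the $K/2$ DoF of the interference channel fall to $O(\log^2K)$ when transmitter knowledge is local.

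## I. Introduction

Interference alignment gives the $K$-user single-antenna interference channel $K/2$ DoF [1]. It also lets each cell of a cellular network approach its interference-free DoF as users are added [2]. These constructions require a transmitter to know channels that leave other transmitters. When transmitters know the channels only to finite precision, the $K/2$ DoF collapse to one [3].

Between these cases lies *local* knowledge: each transmitter knows its own outgoing channels exactly, for example through reciprocity. Opportunistic interference alignment [4], [5] works with local knowledge by scheduling users who happen to cause little interference. Its price is a user population that grows polynomially in $P$.

This paper addresses two questions about local knowledge. How many users are needed to remove the effect of interference? With a fixed number of users, can any code make the DoF grow linearly in $K$? The results are as follows.

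- **Growing user population.** The full $KM$ DoF are achievable with $P^{\beta+o(1)}$ users per cell exactly when $\beta\ge(K-1)M-L$. This holds for every finite coherence time. Under fast fading the sum DoF is $\min\{KM,M+L+\beta\}$ for all $\beta\ge M\lceil L/M\rceil-L$, and hence for all $\beta\ge 0$ when $M$ divides $L$.
- **Fixed user population.** Under fast fading the sum DoF is $O((M+L)\log^2K)$. This holds for arbitrary codes, even when local knowledge is noncausal and the receivers know every channel.

Our starting point is the cognitive uplink of Li and Nosratinia [6]. They divide an interference budget into per-user quotas and activate many users who meet their quota at every protected antenna. Because selection ignores the direct channels, those channels keep their original distribution. We apply this rule to pairs consisting of a user and a transmit vector, and we measure interference by its distance from a lattice. Placing interference on a lattice is an idea from [7], [8].

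The closest earlier user scaling laws are sufficient conditions. Jung, Park and Shin [4] obtain $KM$ DoF with exponent $(K-1)M$ for $L=1$. Yang et al. [5] obtain the exponent $(K-1)M-L+1$. For two single-antenna cells, Suh and Tse [9] already approach two DoF without a polynomial population. Related upper bounds for user selection concern restricted classes of schemes [10], [11]. We lower the exponent of [5] by one and prove a matching converse for arbitrary codes.

For a fixed population, local knowledge gives more than one DoF in small networks [12]. Local views of worst-case gains are studied in [13]. For the fading interference channel with exact local knowledge, we know of no earlier upper bound below the $K/2$ of [14].

Our converses also borrow from earlier work. The first lower-bounds the entropy created by unknown fading, in the spirit of [15]. The second uses the observation of Davoodi and Jafar [3] that two confusable codewords constrain the channel. Their theorem does not apply here, since each codebook may depend on the exact channels it traverses. The extremal choices in that proof resemble density-restoring partitions [16].

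Throughout, $\log$ has base two, $\|\cdot\|$ is the Frobenius norm, and $\mathbb Z[i]$ denotes the Gaussian integers. The floor $\lfloor\cdot\rfloor$ acts on every real and imaginary part. Entropy is $H(\cdot)$ and differential entropy is $h(\cdot)$. Positive constants $c,C$ may change between lines and never depend on $P$ or the code length.

Section II gives the models. Sections III and IV treat growing and fixed populations. Section V evaluates the bounds, and Section VI concludes. Proofs are in the appendices.

## II. System Model

There are $K\ge2$ cells with $N$ users each. Every user has an independent message for its own base station. We write $u\in k$ if user $u$ belongs to cell $k$. In slot $t$, base station $k$ receives

$$\mathbf y_k(t)=\sum_u \mathbf H_{ku}(t)\,\mathbf x_u(t)+\mathbf z_k(t),\tag{1}$$

where the sum runs over all $KN$ users. The $M\times L$ matrices $\mathbf H_{ku}$ and the noise have independent $\mathcal{CN}(0,1)$ entries. The matrices are redrawn independently in each block of $T_c$ slots, with $T_c$ fixed. *Fast fading* means $T_c=1$. The outgoing channels of user $u$ are $\mathbf G_u=(\mathbf H_{1u},\dots,\mathbf H_{Ku})$.

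The sum DoF is the supremum, over families of reliable codes, of $\limsup_{P\to\infty}R_\Sigma/\log P$, where $R_\Sigma$ is the sum rate. We consider two models.

**Growing population.** Here $\log N/\log P\to\beta\ge0$ and $N/\log P\to\infty$. The second condition matters only when $\beta=0$. Each block has three steps.

1. Every user observes its own $\mathbf G_u$ and issues a report from an alphabet of size $r$. The report may depend on the user's present and past channels and on earlier reports in its cell, but not on messages.
2. The reports become known throughout the cell. Based on them, at most $S$ of its users are activated.
3. An active user sends vectors with $|\mathbf x_u(t)|^2\le P$. These are arbitrary functions of its message and of everything it has observed.

The scheme may choose any $r,S\le P^{o(1)}$. This permits, for example, scheduling by a leakage metric reported on a decibel scale. For decoding, base station $k$ knows $\mathbf G_u$ for all $u\in k$. It is not given the channels of other users. The sum DoF is denoted by $d(\beta)$.

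**Fixed population.** Here $N$ is any fixed number, $T_c=1$, and there are no reports. A codeword of length $T$ is an arbitrary function of the user's message and its entire sequence $\mathbf G_u(1),\dots,\mathbf G_u(T)$. Its expected energy is at most $TP$. Every base station knows all channels. The case $N=1$ is the $K$-user interference channel.

## III. Growing User Population

### A. Achievable Scheme

Choose a set of active cells and give each a power exponent $\rho_c\in(0,1]$. At most one exponent is less than one. Fix $\epsilon\in(0,1)$ and, for distinct active cells $k,c$, define

$$B=\lceil P^{\epsilon}\rceil,\qquad S=\lceil M/\epsilon\rceil+1,\qquad Q_{kc}=P^{(1-\epsilon)\min(\rho_k,\rho_c)/2}.\tag{2}$$

Offsets $\boldsymbol\alpha_{kc}\in\mathbb C^M$ are fixed in advance. A user $u\in c$ is *eligible* if there is a vector $\mathbf v_u$ with $\tfrac12P^{\rho_c/2}\le|\mathbf v_u|\le P^{\rho_c/2}$ such that

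$$\operatorname{dist}_\infty\!\big(\mathbf H_{ku}\mathbf v_u,\ \boldsymbol\alpha_{kc}+Q_{kc}\mathbb Z[i]^M\big)\le \frac1S\quad\text{for every active }k\ne c.\tag{3}$$

Here $\operatorname{dist}_\infty$ measures the largest modulus of an entry. The user chooses $\mathbf v_u$ from its cross channels alone.

Each user reports one bit indicating eligibility. The first $S$ eligible users in the cell transmit

$$\mathbf x_u=\mathbf v_u\,m_u/B,\qquad m_u\in\{0,\dots,B-1\},$$

where $m_u$ is a code symbol. A cell with fewer than $S$ eligible users stays silent.

The quota $1/S$ keeps the total interference of a cell within unit distance, on each antenna, of a discrete set known in advance. The next lemma estimates how often the test is passed.

**Lemma 1.** *Let $\mathbf H$ be a $D\times L$ matrix with independent $\mathcal{CN}(0,1)$ entries. Let $0<\gamma\le\frac12$ and $1\le Q_1,\dots,Q_D\le A$. There are offsets $\alpha_j$ with $|\alpha_j|\le Q_j$ such that, with probability at least*

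$$\frac{c}{\log(2A)}\min\Big\{1,\ \frac{A^{2L}}{\prod_jQ_j^2}\Big\},$$

*some $\mathbf v$ with $A/2\le|\mathbf v|\le A$ satisfies $\operatorname{dist}\big((\mathbf H\mathbf v)_j,\alpha_j+Q_j\mathbb Z[i]\big)\le\gamma$ for all $j$. The constant $c$ depends only on $D,L,\gamma$.*

*Proof:* See Appendix A.

### B. DoF Calculation

Define

$$d^*(\beta)=\min\{KM,\ M+L+\beta\},\qquad \beta_0=M\lceil L/M\rceil-L.$$

**Theorem 1.** *Consider the growing population model with any $T_c$. For every $\beta\ge0$,*

$$d(\beta)\ge M\lfloor d^*(\beta)/M\rfloor.$$

*If $\beta\ge\beta_0$, then $d(\beta)\ge d^*(\beta)$. Both bounds are achieved by the threshold rule (3) as $\epsilon\to0$.*

*Proof:* See Appendix B.

*Remark 1:* A base station needs only the effective channels $\mathbf H_{ku}\mathbf v_u$ of its own active users. No channel knowledge passes between cells.

### C. Upper Bounds

**Theorem 2.** *In the growing population model,*

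$$d(\beta)\le KM-\frac{\big((K-1)M-L-\beta\big)^+}{T_c}.$$

*Proof:* See Appendix C.

The two theorems give the following results.

**Corollary 1.** *For every $K,M,L$ and $T_c$, we have $d(\beta)=KM$ if and only if $\beta\ge(K-1)M-L$.*

**Corollary 2.** *Under fast fading, $d(\beta)=\min\{KM,M+L+\beta\}$ for all $\beta\ge\beta_0$. In particular, single-antenna networks have $d(\beta)=\min\{K,\beta+2\}$ for all $\beta\ge0$.*

*Remark 2:* Below the threshold of Corollary 1, the exact value of $d(\beta)$ is left open when $T_c>1$ or $\beta<\beta_0$.

### D. Discussion

The exponent has a counting interpretation. At the resolution of the noise, a cell contains about $NP^L$ pairs of a user and a transmit vector. Each protected antenna passes roughly a fraction $1/P$ of them. Some pairs survive all tests when $NP^L\ge P^{(K-1)M}$.

A test for small leakage exploits only the direction of the transmit vector, which offers about $P^{L-1}$ choices. The lattice test also exploits its complex scale. This accounts for the factor $P$ saved over [5]. Each selected user carries a small rate, so many users must be active together, as in [6].

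## IV. Fixed User Population

The proof of Theorem 2 uses the fact that a base station does not know the interfering channels. We now remove that assumption for a fixed number of users.

The counting idea survives in a different form. A user can hide part of its codeword at a receiver only within the interference caused by other users. With local knowledge, that interference is independent of the user's own channels. If it leaves enough room at enough receivers, the user has too few transmit vectors to hide at all of them. Adding users therefore fills the room that desired signals would need.

**Theorem 3.** *Consider the fixed population model with $K\ge3$ and any $N$. The sum DoF is at most*

$$(M+L)\,\lceil\log K\rceil\,\ln K.$$

*Proof:* See Appendix D.

**Corollary 3.** *Consider the $K$-user single-antenna interference channel with i.i.d. Rayleigh fading and $K\ge3$. Suppose each transmitter knows only its outgoing channels, exactly and noncausally, and each receiver knows all channels. The sum DoF is at most $2\lceil\log K\rceil\ln K$.*

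*Remark 3:* The DoF per user thus tends to zero, whereas it equals $1/2$ with global knowledge. We do not claim that the order $\log^2K$ is tight. The lower bounds known to us are constant in $K$.

## V. Numerical Results

The tables below evaluate the formulas above. The first lists the user scaling exponent for $KM$ DoF.

| $(K,M,L)$ | Sufficient exponent in [4], [5] | Exact exponent |
|---|---|---|
| $(2,2,2)$ | 1 | 0 |
| $(3,1,1)$ | 2 | 1 |
| $(3,2,2)$ | 3 | 2 |

The second concerns the single-antenna interference channel. Corollary 3 improves on $K/2$ only for large networks.

| $K$ | DoF, global knowledge | Upper bound, local knowledge |
|---|---|---|
| $2^8$ | 128 | 89 |
| $2^{10}$ | 512 | 139 |
| $2^{16}$ | 32768 | 355 |

## VI. Conclusion

We determined the number of users needed for interference-free DoF in an opportunistically scheduled uplink with local channel knowledge. The exponent is $((K-1)M-L)^+$, and a one-bit threshold rule attains it. With a fixed number of users and fast fading, local transmitter knowledge permits only $O(\log^2K)$ DoF for fixed antenna numbers, even with fully informed receivers. Whether this last bound can be reduced to a constant remains open.

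## Appendix A: Preliminary Estimates

### Proof of Lemma 1

We use the second moment method. Draw the $\alpha_j$ independently and uniformly from the centered squares of side $Q_j$. Let $\Phi$ be the volume of the vectors in the shell $A/2\le|\mathbf v|\le A$ that pass all tests. Given $\mathbf H$, a fixed vector passes with probability $\prod_j\pi\gamma^2/Q_j^2$. Hence $\mathbb E\Phi\ge cx$, where $x=A^{2L}/\prod_jQ_j^2$.

If both $\mathbf v$ and $\mathbf v'$ pass, then every $(\mathbf H(\mathbf v-\mathbf v'))_j$ is within distance one of $Q_j\mathbb Z[i]$. These entries are independent $\mathcal{CN}(0,s^2)$ variables, with $s=|\mathbf v-\mathbf v'|$. For $s\ge1$, summing the Gaussian density over the lattice bounds the probability for entry $j$ by $C\max(Q_j^{-2},s^{-2})$.

Integrate over $\mathbf v'$, splitting into the unit ball around $\mathbf v$ and dyadic shells. This gives

$$\mathbb E\Phi^2\le C\log(2A)\,\mathbb E\Phi\max_{1\le s\le 2A}f(s),\qquad f(s)=s^{2L}\prod_j\max(Q_j^{-2},s^{-2}).$$

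Since $\log f$ is convex in $\log s$, the maximum occurs at an endpoint and is at most $C\max(1,x)$. Now apply $\mathbb P(\Phi>0)\ge(\mathbb E\Phi)^2/\mathbb E\Phi^2$ and fix offsets that do at least as well as the average. ∎

### Two entropy bounds

For a random vector $V\in\mathbb Z[i]^n$,

$$H(V)\le n\log\big(C(1+\mathbb E|V|^2/n)\big).\tag{4}$$

This follows by adding a uniform variable on the unit cube and applying the Gaussian maximum entropy bound.

Next, let $\mathbf H$ be a random $D\times L$ matrix. Let a unit vector $\mathbf e$, a vector $\mathbf w$ and a scalar $\sigma>0$ be functions of an observation $\mathcal D$. Then

$$h(\mathbf H|\mathcal D)\le D\,\mathbb E\log\sigma^2+DL\log\Big(\pi e\,\mathbb E\big[\sigma^{-2}|\mathbf H\mathbf e-\mathbf w|^2+\|\mathbf H\|^2\big]\Big).\tag{5}$$

To see this, condition on $\mathcal D$ and multiply $\mathbf H$ on the right by a unitary matrix with first column $\mathbf e$. Subtract $\mathbf w$ from the first column of the product and divide that column by $\sigma$. The Jacobian gives the first term, and the Gaussian bound gives the second.

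We also use the standard estimate $\mathbb E\max_u\|\mathbf G_u\|^2=O(\log (KN))$.

## Appendix B: Proof of Theorem 1

We first show that $M\sum_c\rho_c$ DoF are achievable if every active cell $c$ satisfies

$$M\sum_{k\ne c}\min(\rho_k,\rho_c)\le\beta+L\rho_c.\tag{6}$$

All sums over cells run over active cells. We may assume $T_c=1$, by using a separate code for each position in a block.

*Eligibility.* Apply Lemma 1 to the stacked cross channels of a user in cell $c$, with $A=P^{\rho_c/2}$ and $\gamma=1/S$. By (2) and (6), the ratio $A^{2L}/\prod_jQ_j^2$ is either at least one or at least $P^{-\beta+\delta}$ for a fixed $\delta>0$. In both cases the binomial number of eligible users has mean tending to infinity. Each active cell therefore has $S$ eligible users with probability $1-o(1)$.

*Interference.* Use independent uniform code symbols. By (3), the signal at an active base station $k$ is

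$$\mathbf y_k=\mathbf s+\mathbf J+\mathbf n+\mathbf z_k,\qquad \mathbf J=\frac1B\sum_{c\ne k}\big(\sigma_c\boldsymbol\alpha_{kc}+Q_{kc}\boldsymbol\zeta_c\big).$$

Here $\mathbf s$ is the signal of cell $k$, $\sigma_c\le SB$ is the sum of the symbols sent in cell $c$, and $\boldsymbol\zeta_c\in\mathbb Z[i]^M$. Every entry of the residual $\mathbf n$ has modulus at most $K$. The pair $(\mathbf J,\mathbf n)$ is independent of the symbols and channels of cell $k$. We claim that

$$H(\mathbf J|\mathbf y_k)\le(4KM\epsilon+o(1))\log P.\tag{7}$$

Each $\sigma_c$ has entropy at most $\epsilon\log P+O(1)$. There are two cases for the lattice points.

- If $\rho_k=1$, then $\mathbb E|\boldsymbol\zeta_c|^2\le CB^2P^{\rho_c}Q_{kc}^{-2}\log N\le P^{3\epsilon+o(1)}$. Applying (4) to each $\boldsymbol\zeta_c$ gives (7).
- If $\rho_k<1$, all $Q_{kc}$ equal $Q=P^{(1-\epsilon)\rho_k/2}$. The vector $(B\mathbf y_k-\sum_c\sigma_c\boldsymbol\alpha_{kc})/Q$ estimates $\sum_c\boldsymbol\zeta_c$ with mean square error $O(P^{3\epsilon})$. Applying (4) to the error of the rounded estimate gives (7).

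*Desired signal.* Condition on the cross channels of cell $k$, and suppose it has $S$ active users. Their direct channels are still independent Gaussians. Let $f$ be the density of $\mathbf s+\mathbf z_k$ given those direct channels. With $m'$ an independent copy of the symbol vector $m$, averaging over the direct channels gives

$$\mathbb E\!\int\! f^2=\mathbb E_{m,m'}\Big[\pi^{-M}\Big(2+B^{-2}\sum_u|\mathbf v_u|^2(m_u-m_u')^2\Big)^{-M}\Big]\le B^{-S}+(4B^2P^{-\rho_k})^M.$$

We have $B^{-S}\le P^{-M}$ and $h(f)\ge-\log\int f^2$. Let $\mathcal G_k$ denote all channels leaving cell $k$. Jensen's inequality yields

$$h(\mathbf s+\mathbf z_k|\mathcal G_k)\ge\big(M\rho_k-2M\epsilon-o(1)\big)\log P.$$

With independent random codebooks, cell $k$ sees a memoryless multiple access channel. It achieves the sum rate

$$\begin{aligned}I(m;\mathbf y_k|\mathcal G_k)&\ge I(m;\mathbf y_k-\mathbf J|\mathcal G_k)-H(\mathbf J|\mathbf y_k)\\&\ge h(\mathbf s+\mathbf z_k|\mathcal G_k)-h(\mathbf n+\mathbf z_k)-H(\mathbf J|\mathbf y_k)\\&\ge\big(M\rho_k-6KM\epsilon-o(1)\big)\log P.\end{aligned}$$

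Letting $\epsilon\to0$ proves the initial claim.

*Choice of exponents.* Write $d^*(\beta)/M=K'+\rho$, with $K'$ an integer and $0\le\rho<1$. Activating $K'$ cells with exponent one satisfies (6), which proves the first bound.

Now suppose $\rho>0$ and $\beta\ge\beta_0$. Then $K'<K$, $(K'-1+\rho)M=\beta+L$, and $(K'-1)M\ge L$. Activate one more cell with exponent $\rho$. Condition (6) holds with equality for the first $K'$ cells. It holds for the last because

$$\rho(K'M-L)=\rho M+\rho\big((K'-1)M-L\big)\le\rho M+(K'-1)M-L=\beta.\qquad∎$$

## Appendix C: Proof of Theorem 2

Put $D=(K-1)M$ and consider one block of a code. Let $\mathbf Y_k$ be the output of base station $k$ in that block. Let $\mathcal F$ contain all messages, and all channels and noises of earlier blocks.

For each user, let $t_u$ be the first slot of the block in which its input norm is largest. Let $\lambda_u$ be the least nonnegative integer with $|\mathbf x_u(t_u)|^2\le2^{\lambda_u}$. Let $\mathcal A$ list the report, $t_u$ and $\lambda_u$ of every user. Each such triple takes at most $\nu=rT_c(\lceil\log P\rceil+1)=P^{o(1)}$ values.

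By Fano's inequality and the chain rule, $T_cR_\Sigma$ is at most the average over blocks of

$$\sum_k\Big[h(\mathbf Y_k)-h\big(\mathbf Y_k\,\big|\,\mathcal F,\mathcal A,(\mathbf G_u)_{u\in k}\big)\Big],\tag{8}$$

up to a term that vanishes with the code length. Channels of later blocks were dropped from the conditioning because they are independent of everything so far.

Let $u^*$ be the first user with the largest $\lambda_u$, and write $\lambda=\lambda_{u^*}$. At most $KS$ users transmit, so $\mathbb E\|2^{-\lambda/2}\mathbf Y_k\|^2=O(S^2\log N)=P^{o(1)}$. Also $H(\lambda)=o(\log P)$. Hence

$$h(\mathbf Y_k)\le MT_c\,\mathbb E\lambda+o(\log P).\tag{9}$$

The conditional entropies in (8) are at least the noise entropy, which is positive. This already gives $d(\beta)\le KM$.

*Effect of selection.* Given $\mathcal F$, each value of $\mathcal A$ is an intersection of events, one for each $\mathbf G_u$. Thus the $\mathbf G_u$ remain independent given $(\mathcal F,\mathcal A)$, and each input is then a function of its own $\mathbf G_u$. Let $p_u$ be the prior probability of the event for user $u$.

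If $\mathcal F$ and all other users' channels are fixed, the triple of user $u$ is a function of $\mathbf G_u$, and $p_u$ is the probability of its realized value. Therefore $\mathbb E[1/p_u]\le\nu$, and

$$\mathbb E\log\frac1{p_{u^*}}\le\log\sum_u\mathbb E\frac1{p_u}\le(\beta+o(1))\log P.\tag{10}$$

*Entropy of the interference.* Fix a value of $(\mathcal F,\mathcal A)$. Let $\mathbf H$ be the $D\times L$ stack of the cross channels of $u^*$, and put $\mathbf x=\mathbf x_{u^*}(t_{u^*})$. Condition further on the other users' channels and retain only slot $t_{u^*}$. By subadditivity, the conditional entropies in (8) sum to at least $h(\mathbf y)$, where $\mathbf y=\mathbf H\mathbf x+\mathbf z$.

The density of $\mathbf H$ is at most $1/p_{u^*}$, so $h(\mathbf H)\ge\log p_{u^*}$. Let $\omega$ be the conditional mean of $\|\mathbf H\|^2$.

Suppose $\lambda\ge1$. Round $\mathbf x$ to a point $\hat{\mathbf x}$ of a $1$-net of the shell $2^{\lambda-1}\le|\mathbf x|^2\le2^\lambda$. The net can be chosen with at most $C2^{L\lambda}$ points. Apply (5) with $\mathbf e=\hat{\mathbf x}/|\hat{\mathbf x}|$, $\mathbf w=\mathbf y/|\hat{\mathbf x}|$ and $\sigma^2=2^{-\lambda}$ to get

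$$h(\mathbf H|\hat{\mathbf x},\mathbf y)\le-D\lambda+DL\log\big(C(1+\omega)\big).$$

Since $h(\mathbf y|\hat{\mathbf x},\mathbf H)\ge h(\mathbf z)>0$, we also have $I(\mathbf H;\hat{\mathbf x},\mathbf y)\le H(\hat{\mathbf x})+h(\mathbf y)$. Consequently,

$$h(\mathbf y)\ge(D-L)\lambda-\log\frac1{p_{u^*}}-DL\log\big(C(1+\omega)\big).\tag{11}$$

For $\lambda=0$, (11) holds because $h(\mathbf y)>0$.

Average (11), using (10) and $\mathbb E\omega=O(\log N)$. Together with (9), this bounds (8) by

$$(KMT_c-D+L)\,\mathbb E\lambda+(\beta+o(1))\log P.$$

The coefficient of $\mathbb E\lambda$ is positive and $\lambda\le\lceil\log P\rceil$. The theorem follows. ∎

## Appendix D: Proof of Theorem 3

Fix $\mu>M+L$ and set

$$\kappa=\lceil\log K\rceil,\qquad \tau=\mu\kappa\ln K,\qquad q=\lceil\tfrac12\log P\rceil.$$

Consider a code of length $T$, long enough that the Fano terms are at most $T$. We write $F\lesssim F'$ for $F\le F'+CT\log\log P$, where $C$ depends only on $K,N,M,L,\mu$. In this appendix $X_u$ and $\mathbf G_u$ denote entire sequences, and matrix products act slot by slot.

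A *profile* is a vector $b\in\{0,\dots,q\}^T$. Put $|b|=2\sum_tb(t)$ and $[X]_b=(\lfloor2^{-b(t)}X(t)\rfloor)_t$. We use two facts repeatedly.

- If $b\le b'$, then $[X]_b$ determines $[X]_{b'}$. Given $[X]_{b'}$, a sequence of $n$-dimensional vectors has at most $2^{n|b'-b|}$ possible values of $[X]_b$.
- Every random profile satisfies $H(b)\le T\log(q+1)\lesssim0$.

### Step 1: Revealing the coarse parts of the inputs

Choose a deterministic profile $a$ that minimizes $\sum_uH([X_u]_a|\mathbf G_u)+\tau|a|$. Comparison with the constant profile $q$, using (4) and the power constraint, gives

$$\sum_uH([X_u]_a|\mathbf G_u)\lesssim\tau\,(T\log P-|a|).\tag{12}$$

Define

$$\mathcal C_u=([X_u]_a,\mathbf G_u),\qquad V_u=\lfloor X_u\rfloor-2^a[X_u]_a,\qquad U_{ku}=\lfloor\mathbf H_{ku}V_u\rfloor.$$

The real and imaginary parts of $V_u(t)$ are integers in $[0,2^{a(t)})$. Because knowledge is local, the pairs $(\mathcal C_u,V_u)$ are independent across users. Comparing $a$ with any deterministic $b\le a$ gives

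$$\sum_uH([V_u]_b|\mathcal C_u)\ge\tau|a-b|.\tag{13}$$

Give base station $k$ both $\mathcal C=(\mathcal C_u)_u$ and $\sum_uU_{ku}$. These determine its noiseless received signal up to an error of expected energy $O(T)$. Its actual output thus adds only $O(T)$ bits of information.

Moreover, $\mathcal C$ carries at most $\sum_{u\in k}H([X_u]_a|\mathbf G_u)$ bits about the messages of cell $k$, and $H(\sum_uU_{ku})\lesssim M|a|$. By Fano's inequality, the rate of cell $k$ satisfies

$$TR_k\lesssim\sum_{u\in k}H([X_u]_a|\mathbf G_u)+M|a|-H\Big(\sum_{u\notin k}U_{ku}\Big|\mathcal C\Big).\tag{14}$$

### Step 2: Adding interferers gradually

For $\theta\in[0,1]$, let $\mathcal J_k$ contain each user outside cell $k$ independently with probability $\theta$. Let $(\Xi_k,\Omega_k)$ be a copy of

$$\Big(\sum_{u\in\mathcal J_k}U_{ku},\ (\mathcal J_k,\mathcal C)\Big).$$

Take these copies independent across $k$ and independent of the original variables. Write $\Omega=(\Omega_k)_k$ and define

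$$F_k(\theta)=H(\Xi_k|\Omega_k),\qquad\phi(\theta)=\sum_k\big(M|a|-F_k(\theta)\big).$$

Then $\phi(0)=KM|a|$, and (12) and (14) give

$$TR_\Sigma\lesssim\tau\,(T\log P-|a|)+\phi(1).\tag{15}$$

The function $F_k$ is a polynomial. Its derivative is the sum, over $u\notin k$, of the expected entropy increase caused by adding $u$ to $\mathcal J_k\setminus\{u\}$. That increase equals

$$I\Big(V_u;\ U_{ku}+\sum_{v\in\mathcal J_k\setminus\{u\}}U_{kv}\ \Big|\ \mathcal C,\mathcal J_k\Big).$$

Adding an independent copy of $U_{ku}$ whenever $u\in\mathcal J_k$ can only reduce this information. Hence

$$F_k'(\theta)\ge\sum_{u\notin k}\Lambda_{ku},\qquad\Lambda_{ku}=I(V_u;U_{ku}+\Xi_k|\mathcal C_u,\Omega_k).\tag{16}$$

### Step 3: A user cannot hide at many receivers

For a random profile $b\le a$, jointly distributed with the pairs $(\Xi_k,\Omega_k)$, put

$$\delta_k(b)=M\,\mathbb E|b|-H(\Xi_k|[\Xi_k]_b,b,\Omega_k)\ge0.$$

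For a set $\mathcal I$ of base stations, define

$$\psi(\mathcal I)=\inf_b\Big\{\sum_{k\in\mathcal I}\delta_k(b)+\mu\,\mathbb E|a-b|\Big\},\tag{17}$$

where the infimum is over all such joint distributions. Choose $b_{\mathcal I}$ within one of the infimum. Realize it, together with the copies, independently of the original variables.

**Lemma 2.** *If $|\mathcal I|\ge2$ and $b=b_{\mathcal I}$, then every user $u$ satisfies*

$$H([V_u]_b|\mathcal C_u,b)\lesssim\sum_{k\in\mathcal I:\,u\notin k}\Lambda_{ku}.$$

*Proof:* Let $m=|\mathcal I|$ and $\mathcal I'=\{k\in\mathcal I:u\notin k\}$, so that $|\mathcal I'|\ge m-1$. Put $Y_k=U_{ku}+\Xi_k$ and

$$\mathcal O=(\mathcal C_u,\ \Omega,\ b,\ (Y_k)_{k\in\mathcal I'}).$$

Draw $V'$ from the conditional law of $V_u$ given $\mathcal O$, conditionally independently of everything else. Set $\Delta=V_u-V'$ and $\Xi_k'=Y_k-\lfloor\mathbf H_{ku}V'\rfloor$ for $k\in\mathcal I'$.

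Since $(\mathcal O,V')$ has the same law as $(\mathcal O,V_u)$, the pair $(\Xi',\Omega)$ is independent of $\mathbf G_u$. In every slot,

$$|\Xi_k'-\Xi_k-\mathbf H_{ku}\Delta|\le C.\tag{18}$$

Let $b'(t)$ be the least integer $j\ge b(t)$ such that all real and imaginary parts of $\Delta(t)$ have absolute value below $2^j$. Then $b\le b'\le a$. Put $\ell=\mathbb E|b'-b|$ and

$$\mathcal D=\big(b,\ b',\ [\Delta]_b,\ ([\Xi_k]_b)_{k\in\mathcal I'}\big).$$

We show that $\ell\lesssim0$ by bounding $H(\mathcal D|\Xi',\Omega)$ from both sides.

*Upper bound.* The profile $b'$ is admissible in (17). Therefore $\sum_{k\in\mathcal I}(\delta_k(b')-\delta_k(b))\ge\mu\ell-1$. For every $k\in\mathcal I$,

$$\begin{aligned}H([\Xi_k]_b|[\Xi_k]_{b'},b,b',\Omega_k)&=H(\Xi_k|[\Xi_k]_{b'},b,b',\Omega_k)-H(\Xi_k|[\Xi_k]_b,b,b',\Omega_k)\\&\le M\ell-\big(\delta_k(b')-\delta_k(b)\big)+H(b').\end{aligned}$$

The left sides are nonnegative, so their sum over $\mathcal I'$ is $\lesssim(mM-\mu)\ell$.

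By (18), the difference $[\Xi_k]_{b'}-[\Xi_k']_{b'}$ has norm at most $C(1+\|\mathbf H_{ku}(t)\|)$ in slot $t$. By (4), its entropy is $O(T)$. Also, $H([\Delta]_b|b,b')\le L\ell+2LT$. The chain rule now gives

$$H(\mathcal D|\Xi',\Omega)\lesssim(mM-\mu+L)\,\ell.\tag{19}$$

*Lower bound.* From $(\mathcal D,\Xi')$ form $\hat\Delta=2^b[\Delta]_b$ and $\hat Y_k=\Xi_k'-2^b[\Xi_k]_b$. By (18), in every slot,

$$|\mathbf H_{ku}\hat\Delta-\hat Y_k|\le C\,2^{b}(1+\|\mathbf H_{ku}\|).$$

In a slot with $2^{b'-b}\ge4\sqrt{2L}$, we have $|\hat\Delta|\ge2^{b'-1}-\sqrt{2L}\,2^b\ge2^{b'-2}$. There we take $\mathbf e=\hat\Delta/|\hat\Delta|$ and $\mathbf w=\hat Y_k/|\hat\Delta|$. In the remaining slots we take any fixed unit vector $\mathbf e$ and $\mathbf w=0$. In both cases,

$$|\mathbf H_{ku}\mathbf e-\mathbf w|\le C\sigma(1+\|\mathbf H_{ku}\|),\qquad\sigma=2^{b-b'}.$$

Apply (5) and sum over slots and over $k\in\mathcal I'$. This gives

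$$h\big((\mathbf H_{ku})_{k\in\mathcal I'}\big|\mathcal D,\Xi',\Omega\big)\le-|\mathcal I'|M\ell+O(T).$$

Given only $(\Xi',\Omega)$, these matrices are independent standard Gaussians and have positive differential entropy. Thus

$$(m-1)M\ell\lesssim I\big((\mathbf H_{ku})_{k\in\mathcal I'};\mathcal D\big|\Xi',\Omega\big)\le H(\mathcal D|\Xi',\Omega).\tag{20}$$

Since $\mu>M+L$, (19) and (20) imply $\ell\lesssim0$. Conditional independence of $V_u$ and $V'$ then gives

$$H([V_u]_b|\mathcal O)=H([V_u]_b|\mathcal O,V')\le H(b')+L\ell+O(T)\lesssim0.$$

Finally, $(\Omega,b)$ is independent of $(\mathcal C_u,V_u)$, so

$$\begin{aligned}H([V_u]_b|\mathcal C_u,b)&\lesssim I\big(V_u;(Y_k)_{k\in\mathcal I'}\big|\mathcal C_u,\Omega,b\big)\\&\le I\big(V_u;(Y_k)_{k\in\mathcal I'}\big|\mathcal C_u,\Omega\big)+H(b)\lesssim\sum_{k\in\mathcal I'}\Lambda_{ku}.\end{aligned}$$

The last step uses the independence of the pairs $(\Xi_k,\Omega_k)$ across $k$. ∎

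Sum Lemma 2 over $u$. Since $b_{\mathcal I}$ is independent of the original variables, (13) applies to each of its values. With (16), we obtain

$$\tau\,\mathbb E|a-b_{\mathcal I}|\lesssim\sum_{k\in\mathcal I}F_k'(\theta).\tag{21}$$

### Step 4: A differential inequality

The function $\psi$ has three properties.

1. Taking $b=0$ gives $\psi(\{1,\dots,K\})\le\mu|a|$.
2. Every $b$ satisfies $M|a|-F_k\le\delta_k(b)+M\,\mathbb E|a-b|$. Hence $M|a|-F_k\le\psi(\{k\})$.
3. If $\mathcal I$ is the disjoint union of $\mathcal I_1$ and $\mathcal I_2$, using $b_{\mathcal I}$ for both parts gives
$$\psi(\mathcal I_1)+\psi(\mathcal I_2)\le\psi(\mathcal I)+\mu\,\mathbb E|a-b_{\mathcal I}|+1.$$

Split $\{1,\dots,K\}$ repeatedly into nearly equal halves until only singletons remain. Each base station lies in at most $\kappa$ of the sets that are split. Add property 3 over these sets, and use properties 1 and 2, inequality (21), and $F_k'\ge0$. Uniformly in $\theta$,

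$$\phi(\theta)\le\mu|a|+E-\frac{\mu\kappa}{\tau}\,\phi'(\theta),\qquad E=CT\log\log P.$$

Because $\tau/(\mu\kappa)=\ln K$, the function $K^\theta(\phi(\theta)-\mu|a|-E)$ is nonincreasing. Therefore

$$\phi(1)\le\mu|a|+E+\phi(0)/K=(\mu+M)|a|+E.$$

For $K\ge3$ we have $\tau\ge2\mu\ge\mu+M$. Substitution in (15) gives $TR_\Sigma\lesssim\tau T\log P$. Letting $P\to\infty$ and then $\mu\downarrow M+L$ proves the theorem. ∎
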